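\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the double commutant theorem]{A short proof of the double commutant theorem for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The double commutant theorem of Blecher and Solel for nonselfadjoint operator
algebras is proved directly from the definitions. Their identification of the
second dual with the double commutant in a universal representation is obtained
without any $C^*$-algebra theory. We also answer one of their questions.
\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's double commutant theorem \cite{vN} rests on the fact that the
projection onto an invariant subspace of a $*$-algebra lies in the commutant.
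For a nonselfadjoint algebra both this fact and the theorem may fail. Blecher
and Solel \cite{BS} showed that the theorem survives for representations which
admit enough module maps, in analogy with a result of Nesbitt and Thrall for
rings \cite{NT}, and that every operator algebra with a contractive approximate
identity has such representations. The purpose of this note is to give a short
and elementary proof of their two main theorems.

The upper triangular $2\times 2$ matrices acting on $H=\mathbb{C}^2$ show what
can go wrong. Here the commutant consists of the scalars, so the double
commutant is $M_2$, and it does not preserve the first coordinate axis $K$.
Correspondingly, there is no nonzero module map from $H$ to $K$, and none from
$H/K$ to $H$. We shall see that every failure of the double commutant theorem
produces a similar pair of obstructions. The first contradicts the definition
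of a generator, and the second that of a cogenerator.

Our terminology is that of \cite{BS}. An {\em operator algebra} is a Banach
algebra $A$ with matrix norms which admits a completely isometric homomorphism
into some $B(H)$. Until Section 5 we assume that $A$ has a contractive
approximate identity (c.a.i.) $(e_t)$. A {\em representation} is a
nondegenerate completely contractive homomorphism $\pi:A\to B(H)$. It makes $H$
a {\em Hilbert $A$-module}, and a {\em morphism} is a bounded module map. We
say that $H$, or $\pi$, has the {\em double commutant property} if $\pi(A)''$
is the weak* closure of $\pi(A)$. The direct sum of $\alpha\geq 1$ copies of $H$
is called a {\em multiple} of $H$ and is written $H^{(\alpha)}$, or
$H^{(\infty)}$ when $\alpha=\aleph_0$.

A Hilbert $A$-module $H$ is a {\em generator} if for each nonzero morphism
$R:K\to L$ of Hilbert $A$-modules there is a morphism $u:H\to K$ with
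$Ru\neq0$. It is a {\em cogenerator} if for each such $R$ there is a morphism
$v:L\to H$ with $vR\neq 0$. It is {\em sub-tracing} if the condition for a
generator holds whenever $K$ is a closed submodule of $H$, and {\em completely
sub-tracing} if $H^{(\infty)}$ is sub-tracing. We write $H\cong K$ if there is
a unitary morphism from $H$ onto $K$, and $K\preceq H$ if $H\cong K\oplus M$
for some Hilbert $A$-module $M$. Two modules are {\em quasi-equivalent} if
$H^{(\alpha)}\cong K^{(\beta)}$ for some $\alpha,\beta$. Finally, $H$ is
{\em $A$-universal} if every Hilbert $A$-module $K$ satisfies
$K\preceq H^{(\alpha)}$ for some $\alpha$.

These are the theorems to be proved.

\begin{theorem}[Blecher--Solel]\label{main}
Let $A$ be an operator algebra with a c.a.i. Generators, cogenerators and
completely sub-tracing Hilbert $A$-modules all have the double commutant
property.
\end{theorem}

\begin{theorem}[Blecher--Solel]\label{univ}
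Let $A$ be an operator algebra with a c.a.i.
\begin{itemize}
\item[(1)] $A$ has an $A$-universal representation.
\item[(2)] All $A$-universal representations are quasi-equivalent.
\item[(3)] $A$-universality is preserved by quasi-equivalence.
\item[(4)] Every $A$-universal representation has the double commutant
property.
\item[(5)] Every $A$-universal representation $\pi$ extends to a completely
isometric homomorphism $\rho$ from $A^{**}$ onto
$\overline{\pi(A)}^{\,w*}$ which is a weak* homeomorphism.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm (2)--(4)}]
These parts are formal, and we treat them much as in \cite{BS}. Parts (1) and
(5) are proved in Section 3.

(2) Given $A$-universal $H$ and $K$, choose an infinite $\alpha$ with
$K\preceq X=H^{(\alpha)}$ and $H\preceq Y=K^{(\alpha)}$. Since
$\alpha\cdot\alpha=\alpha+\alpha=\alpha$, we have $X\cong Y\oplus M$ for some
$M$, and $Y\oplus Y\cong Y$. Hence
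$Y\oplus X\cong Y\oplus Y\oplus M\cong X$. By symmetry $X\oplus Y\cong Y$, so
$X\cong Y$.

(3) If $H^{(\alpha)}\cong K^{(\beta)}$ and $L\preceq H^{(\gamma)}$, then
$L\preceq H^{(\alpha\gamma)}\cong K^{(\beta\gamma)}$.

(4) Let $H$ be $A$-universal and let $R:K\to L$ be a nonzero morphism. There is
a surjective morphism $P:H^{(\alpha)}\to K$, and $RP$ must be nonzero on one of
the copies of $H$. So $H$ is a generator, and Theorem \ref{main} applies.
\end{proof}

Let us compare the present proofs with the earlier ones. In \cite{BS}, Theorem
\ref{main} is reached in four stages. Generators and sub-tracing modules are
described by traces; this places the double commutant inside
$\operatorname{alg}\operatorname{lat}$; the reflexivity of infinite ampliations
is invoked; and cogenerators are converted into generators over the adjoint
algebra inside the maximal $C^*$-algebra of $A$. A textbook account is
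\cite[Theorem 3.2.14]{BLM}. Following that account, Daws \cite{D1} carried the
trace and reflexivity argument over to reflexive Banach spaces. We keep the key
observation of \cite{BS}, that morphisms commute with the double commutant, and
we keep von Neumann's ampliation. The four stages are replaced by a single
step: we trap a submodule between two subspaces invariant under the double
commutant, and apply the hypothesis once, to a quotient map or to an inclusion.

Parts (1) and (5) of Theorem \ref{univ} are derived in \cite{BS} from the
maximal $C^*$-algebra, the Sherman--Takeda theorem, the Krein--Smulian theorem,
and the theory of quasi-equivalent $*$-representations. None of these is used
here. Part (1) is an application of Zorn's lemma, and (5) follows by duality
from a lemma on linear functionals which we prove in full. Section 4 contains
the version for dual algebras and an example. In Section 5 we observe that the
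same proofs cover the results of \cite{BS} on universal representations of
algebras with no c.a.i.

We end the introduction with the routine facts that will be needed. Square
brackets denote closed linear spans. In a Hilbert $A$-module we have
$e_t\zeta\to\zeta$ for all $\zeta$, because $(e_t)$ is bounded and this holds
for the vectors $a\zeta$. In particular $\zeta\in[A\zeta]$. It also follows
that closed submodules, and quotients by them, are nondegenerate. They are
therefore Hilbert $A$-modules, since in both cases the action is a compression
of the original one. Multiplication in $B(H)$ is separately weak* continuous,
and the predual $B(H)_*$ consists of the functionals
$T\mapsto\langle T\xi,\eta\rangle$ with $\xi,\eta\in H^{(\infty)}$. Here and
below, operators on $H$ act on its multiples coordinatewise. We write $\pi_n$
for $\pi$ applied entrywise to $n\times n$ matrices. The second dual $A^{**}$
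carries the Arens product, and the usual matrix norms, for which
$M_n(A^{**})=M_n(A)^{**}$ isometrically (see \cite[Section 1.4]{BLM}, or the
remark closing Section 3).

\section{Generators and cogenerators}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi$ be the representation on $H$, and put $B=\pi(A)''$. A morphism $w$
between two multiples of $H$ has its matrix entries in $\pi(A)'$, so
\begin{equation}\label{comm}
wT=Tw\qquad (T\in B).
\end{equation}
We claim that every closed $A$-submodule $K$ of $H^{(\infty)}$ is
$B$-invariant. Since $B$ is a unital algebra containing $\pi(A)$, the subspaces
\[
K_-=\{\zeta\in H^{(\infty)}: B\zeta\subset K\},\qquad K_+=[BK]
\]
are closed $B$-invariant $A$-submodules with $K_-\subset K\subset K_+$. It is
therefore enough to show that one of the two canonical morphisms
\[
Q:K\longrightarrow K/K_-,\qquad J:K_+/K\longrightarrow H^{(\infty)}/K
\]
is zero.

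Let $u$ be a morphism from $H$ or $H^{(\infty)}$ into $K$. By \eqref{comm},
$Tu\zeta=uT\zeta\in K$ for all $T\in B$ and all $\zeta$, which says that
$Qu=0$. Hence $Q=0$ if $H$ is a generator or is completely sub-tracing.

Let $v:H^{(\infty)}/K\to H$ be a morphism. The morphism
$\zeta\mapsto v(\zeta+K)$ vanishes on $K$, so by \eqref{comm} it vanishes on
$BK$, which says that $vJ=0$. Hence $J=0$ if $H$ is a cogenerator. This proves
the claim.

Now let $T\in B$ and $\xi_1,\dots,\xi_m\in H^{(\infty)}$. Regard
$\xi=(\xi_1,\dots,\xi_m)$ as a single vector of $H^{(\infty)}$. Since
$\xi\in[A\xi]$, the claim gives $T\xi\in[A\xi]$. So there are $a_k\in A$ with
$a_k\xi_j\to T\xi_j$ for each $j$. Thus every weak* neighbourhood of $T$ meets
$\pi(A)$. As $B$ is weak* closed, $B=\overline{\pi(A)}^{\,w*}$.
\end{proof}

\section{Universal representations and the second dual}

\begin{proof}[Proof of Theorem \ref{univ} {\rm (1)}]
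Fix an infinite cardinal $\kappa\geq|A|$. The Hilbert $A$-modules whose
underlying space is $\ell^2(I)$ for some $I\subset\kappa$ form a set. Let $H$
be their direct sum.

Let $\sigma$ be any representation, on $K$ say. Each vector of $K$ lies in a
reducing subspace of dimension at most $\kappa$, namely the closed span of its
images under all words in $\sigma(A)\cup\sigma(A)^*$, including the empty word.
A maximal orthogonal family $(K_i)$ of nonzero reducing subspaces of dimension
at most $\kappa$ therefore has zero orthogonal complement. So
$K=\bigoplus_iK_i$ with each $K_i\preceq H$, and $K\preceq H^{(\alpha)}$ for
some $\alpha$.
\end{proof}

The next lemma is well known; it follows, for instance, from the representation
theorem for completely bounded maps \cite[Chapter 8]{Pa}. We give a direct
proof by the familiar ultraproduct method.

\begin{lemma}\label{coef}
Let $\varphi\in M_n(A)^*$ with $\|\varphi\|\leq1$. There are a representation
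$\sigma:A\to B(K)$ and vectors $\xi,\eta$ in the closed unit ball of $K^{(n)}$
such that
\[
\varphi(a)=\langle\sigma_n(a)\xi,\eta\rangle\qquad(a\in M_n(A)).
\]
\end{lemma}

\begin{proof}
Let $\mathcal{S}$ be the set of functionals of this form, where for the moment
$\sigma$ may be degenerate. It lies in the unit ball of $M_n(A)^*$. It is
convex, as one sees from $\sigma\oplus\sigma'$ and the vectors
$\sqrt{s}\,\xi\oplus\sqrt{1-s}\,\xi'$ and
$\sqrt{s}\,\eta\oplus\sqrt{1-s}\,\eta'$.

It is also weak* closed. Indeed, suppose that a net in $\mathcal{S}$, given by
$(\sigma^i,K_i,\xi_i,\eta_i)$, converges weak* to $\psi$. Take an ultrafilter
$\mathcal{U}$ containing the tails of the index set. Let $K$ be the Hilbert
space obtained from the bounded families $(\zeta_i)$, $\zeta_i\in K_i$, with
the semi-inner product $\lim_{\mathcal{U}}\langle\zeta_i,\zeta_i'\rangle$. The
inequalities $\|\sigma^i_m(b)\zeta_i\|\leq\|b\|\,\|\zeta_i\|$, for
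$b\in M_m(A)$ and $\zeta_i\in K_i^{(m)}$, pass to the limit. So the
coordinatewise action of $A$ on $K$ is a well defined completely contractive
homomorphism, and the vectors $(\xi_i)$ and $(\eta_i)$ represent $\psi$.

Since $A$ embeds completely isometrically in some $B(K)$, we have
$\sup_{\psi\in\mathcal{S}}\operatorname{Re}\psi(a)=\|a\|$ for all
$a\in M_n(A)$. Thus no $a$ separates $\varphi$ from $\mathcal{S}$, and
$\varphi\in\mathcal{S}$ by the Hahn--Banach theorem.

It remains to make $\sigma$ nondegenerate. Restrict it to the Hilbert
$A$-module $K_0=[\sigma(A)K]$. Replace $\xi$ by a weak cluster point
$\xi_0\in K_0^{(n)}$ of the net $(\sigma(e_t)\xi)$, and $\eta$ by its
projection onto $K_0^{(n)}$. The norms do not increase, and $\varphi$ is
unchanged because $\sigma_n(a)\xi=\sigma_n(a)\xi_0\in K_0^{(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ} {\rm (5)}]
Let $\pi:A\to B(H)$ be $A$-universal. Then in Lemma \ref{coef} we may take $K$
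to be a multiple of $H$. Writing $\xi=(\xi_i)$ and $\eta=(\eta_i)$ with
$\xi_i,\eta_i\in H^{(n)}$, we get $\varphi=\omega\circ\pi_n$, where
$\omega=\sum_i\langle\,\cdot\,\xi_i,\eta_i\rangle$ is weak* continuous and has
norm at most $1$. As $\pi_n$ is contractive, it follows that
\begin{equation}\label{onto}
\{\omega\circ\pi_n:\ \omega\in B(H^{(n)})_*,\ \|\omega\|\leq1\}
=\{\varphi\in M_n(A)^*:\ \|\varphi\|\leq 1\}.
\end{equation}

Let $\rho:A^{**}\to B(H)$ be the adjoint of the map
$\omega\mapsto\omega\circ\pi$ from $B(H)_*$ to $A^*$. It is weak* continuous
and extends $\pi$. Working entry by entry, we have
\[
\omega(\rho_n(x))=x(\omega\circ\pi_n)\qquad
(x\in M_n(A)^{**},\ \omega\in B(H^{(n)})_*).
\]
Taking the supremum of the moduli over $\|\omega\|\leq1$ and using
\eqref{onto}, we obtain $\|\rho_n(x)\|=\|x\|$. So $\rho$ is a complete
isometry.

Since $A$ is weak* dense in $A^{**}$, the range of $\rho$ lies in
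$\overline{\pi(A)}^{\,w*}$. Conversely, if $T$ belongs to this closure, then
$\omega(T)=0$ whenever $\omega\circ\pi=0$. By \eqref{onto}, the formula
$x(\omega\circ\pi)=\omega(T)$ therefore defines an element $x\in A^{**}$, and
$\rho(x)=T$. The same formula shows that $\rho^{-1}$ is weak* continuous.

Finally, let $(a_i)$ and $(b_j)$ be nets in $A$ converging weak* to $x$ and $y$
in $A^{**}$. The Arens product $xy$ is the iterated weak* limit of $a_ib_j$, so
\[
\rho(xy)=\lim_i\lim_j\pi(a_i)\pi(b_j)=\rho(x)\rho(y).
\]
The other order of limits, that is, the other Arens product, gives the same
result.
\end{proof}

{\bf Remark.} Nothing is concealed in the identity $M_n(A^{**})=M_n(A)^{**}$,
for the argument proves it as well. By definition, the norm $\nu(x)$ of $x$ in
$M_n(A^{**})$ is the supremum of $\|(f^{**})_n(x)\|$ over all complete
contractions $f:A\to M_m$, $m\geq1$. Each $f_n$ is a contraction, so $\nu(x)$
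is at most the norm $\|x\|$ in $M_n(A)^{**}$. Taking for $f$ the finite
dimensional compressions of $\pi$ gives $\nu(x)\geq\|\rho_n(x)\|=\|x\|$.

\section{Complements and an example}

The double commutant theorem for dual operator algebras is obtained in
\cite[Section 4]{BS} by constructing a maximal $W^*$-algebra. That construction
can also be omitted.

\begin{corollary}[Blecher--Solel]
A weak* closed unital subalgebra $A$ of $B(L)$ has a weak* continuous
completely isometric representation $\pi$ with $\pi(A)''=\pi(A)$.
\end{corollary}

\begin{proof}
Call a Hilbert $A$-module normal if its representation is weak* continuous.
Direct sums and closed submodules of normal modules are normal. The proof of
Theorem \ref{univ} (1), run with normal modules only, gives a normal module $H$
such that every normal module is a summand of a multiple of $H$. Let $\pi$ be
its representation. Applying this property to the closed submodules of
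$H^{(\infty)}$, we see as in the proof of (4) that $H$ is completely
sub-tracing. So $\pi(A)''=\overline{\pi(A)}^{\,w*}$. Applying it to
$L^{(\infty)}$, we see that $\pi$ is completely isometric, and that every weak*
continuous functional on $A$ equals $\omega\circ\pi$ for some
$\omega\in B(H)_*$. Thus $\pi$ is the adjoint of a surjection of Banach spaces,
and so its range is weak* closed.
\end{proof}

One might hope that the hypotheses of Theorem \ref{main} need only be tested on
identity morphisms. A module $H$ is called a {\em semigenerator} if it has a
nonzero morphism into every nonzero Hilbert $A$-module, and a {\em
semicogenerator} if it receives a nonzero morphism from every such module. It
is asked in \cite[Section 5]{BS} whether a completely isometric representation
with both properties must have the double commutant property. The answer is no.

\medskip

{\bf Example.} Let $N$ be the algebra of strictly upper triangular $3\times3$
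matrices, and let $A=\mathbb{C}I+N$ act on $H=\mathbb{C}^3$. Let $\sigma$ be a
representation of $A$ on a nonzero space $K$. Since $N^3=0$, there are nonzero
vectors $\zeta,\zeta'\in K$ with $\sigma(N)\zeta=0$ and $\sigma(N)^*\zeta'=0$.
Then
\[
(h_1,h_2,h_3)\mapsto h_3\zeta,\qquad
k\mapsto(\langle k,\zeta'\rangle,0,0)
\]
are nonzero morphisms $H\to K$ and $K\to H$. So $H$ is a semigenerator and a
semicogenerator. However, a matrix commuting with the matrix units $E_{12}$ and
$E_{23}$ is a linear combination of $I$ and $E_{13}$. Hence $E_{22}$ lies in
$A''$, although it is not in $A$.

\section{Algebras without an approximate identity}

For an arbitrary operator algebra $A$, a completely contractive homomorphism
$\sigma:A\to B(K)$ is nondegenerate in the sense of \cite[Section 6]{BS}
precisely when the common kernel $Z$ of the operators in
$\sigma(A)\cup\sigma(A)^*$ is zero. With this convention, parts (1), (2), (3)
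and (5) of Theorem \ref{univ} are shown there to remain true, with the help of
Meyer's unitization theorem \cite{Me}.

Our proofs give this without unitizing. For (1)--(3) we used only that the
class of Hilbert $A$-modules is closed under direct sums and reducing
subspaces, which is still so. For (5) the c.a.i.\ entered only in the last
paragraph of the proof of Lemma \ref{coef}. In its place, note that $Z$ reduces
$\sigma$ and that $\sigma(A)$ vanishes on $Z$. We may therefore restrict
$\sigma$ to $Z^\perp$, where it is nondegenerate, and project $\xi$ and $\eta$
onto $(Z^\perp)^{(n)}$.

\medskip

Acknowledgments: Besides the debts to \cite{BS} recorded above, the
construction in (1) is the usual sum of all small representations, which is
used there to build the maximal $W^*$-algebra. The absorption argument in (2)
is a form of Pe\l czy\'nski's decomposition method. Identifying a second dual
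by showing that a map of preduals is a metric surjection is the standard route
to the Sherman--Takeda theorem; see \cite[Section III.2]{Ta}, and
\cite[Appendix B]{D2} for ternary rings of operators. A nonstandard proof of
that theorem is given by Ng \cite{Ng}. For double commutant theorems of a
different kind, concerning algebras built from masa bimodules, see Marcoux and
Mastnak \cite{MM}.

\end{document}
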